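# Free surface waves in $C^1$ elastic bodies: ray theory without the subsonic hypothesis, and the sharp regularity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hansen constructed ray series for subsonic Rayleigh-type waves in smooth anisotropic elastic bodies. We extend these series to supersonic surface waves. We then prove leading-order ray theory for exact solutions, subsonic or not, when the coefficients are only $C^1$ and the boundary is $C^2$. The energy stays within a few wavelengths of the surface and follows the rays, also through caustics. The coefficient regularity is optimal: an arbitrarily small Lipschitz perturbation of the density, vanishing on the surface, can reverse a Rayleigh wave.

## 1. Introduction

### Known results

Barnett and Lothe [BL] settled existence and uniqueness of subsonic surface waves in a homogeneous half-space. For smooth, curved, inhomogeneous bodies, Taylor [Ta] treated the isotropic case microlocally and Nakamura [N] the anisotropic case. Babich and Kirpichnikova [BK] computed the amplitude and Berry phase; see also [B].

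The theorem we improve is Hansen's [H14, Theorem 8.1]. It assumes $C^\infty$ data and a subsonic root of the secular equation at every point and in every direction. For each solution of the eikonal equation, it gives a formal ray series whose leading amplitude satisfies a transport equation.

Under the same assumptions and a topological one, Hansen [H11] reduced the surface eigenvalue problem globally to a self-adjoint scalar operator. Later, Zhang [Z] constructed Rayleigh and Stoneley parametrices in smooth isotropic media, and de Hoop, Iantchenko, Nakamura and Zhai [HINZ] studied media stratified near the surface.

Two related lines of work concern other settings. Benoit [Be] constructed expansions with both evanescent and propagating modes for hyperbolic problems in a half-space. Limited smoothness has been treated for elastic body waves [BHSU], and for scalar waves with $C^1$ coefficients [BDL]. I know of no corresponding theorem for Rayleigh waves.

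### What is new

1. **The subsonic hypothesis is removed.** Theorem 1 gives complete ray series for supersonic surface waves and contains Hansen's construction as a special case. It applies to some bodies that have no subsonic wave in any direction.
2. **$C^\infty$ is lowered to $C^1$.** Theorem 2 justifies the leading term, including its phase, for exact solutions. It needs no spectral gap and no non-glancing condition.
3. **The $C^1$ theory passes through caustics.** Theorem 3 and Corollary 4 need neither an eikonal nor a topological condition. For a bounded body under Hansen's existence hypothesis, they hold on every bounded time interval.
4. **$C^1$ is sharp.** Theorem 5 shows that Theorems 2 and 3 fail for Lipschitz coefficients.

At $C^1$ regularity the errors are $o(1)$; no rate is claimed. The counterexample concerns propagation along rays, not confinement to the surface.

Replacing a spectral gap by approximate correctors is an idea from the gapless adiabatic theorems of Avron–Elgart [AE] and Teufel [Te]. Section 7 uses the intertwining viewpoint of [H11, PST], and transports measures along a continuous Hamiltonian field as in [BDL]. The counterexample places resonant oscillations at separated scales, in the spirit of [CZ].

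## 2. Setting and results

### 2.1 The equations

Let $\Omega\subset\mathbb R^3$ have boundary $S$, Riemannian metric $G$, density $\rho$ and strongly convex stiffness tensor $C$. Put $\varrho=\rho\sqrt{\det G}\,G^{-1}$ and $\mathsf C=\sqrt{\det G}\,C$. For a displacement $u$ with strain $\epsilon(u)$, set
$$\Psi=(v,\sigma)=(\partial_tu,\mathsf C\epsilon(u))\in E:=\mathbb C^3\oplus\operatorname{Sym}_3(\mathbb C).$$
The traction-free problem becomes
$$M\partial_t\Psi=(D(\nabla)+K)\Psi\ \text{ in }\Omega,\qquad \sigma\nu=0\ \text{ on }S. \tag{1}$$
Here $M=\operatorname{diag}(\varrho,\mathsf C^{-1})$ and
$$D(\zeta)(v,\sigma)=(\sigma\zeta,\ v\odot\zeta),\qquad K(v,\sigma)=(\Gamma^i_{jk}\sigma^{jk},\ -\Gamma^k_{ij}v_k),$$
where $\odot$ is the symmetrized product and $\Gamma^k_{ij}$ are the Christoffel symbols. The matrices $M$ and $D(\zeta)=\sum\zeta_jD^j$ are real symmetric, and $K$ is real antisymmetric.

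The metric enters only through $M$ and $K$, so all geometric notions below are Euclidean. We write $\nu$ for the inner unit normal, $\nabla_S$ for the tangential gradient, and $W=\nabla_S\nu$. We identify $T^*S$ with $TS\subset\mathbb R^6$.

Throughout, $M$, $M^{-1}$ and $K$ are bounded and measurable. The surface $S$ is $C^{1,1}$ with a tubular neighbourhood of uniform width, which is automatic if $S$ is compact.

The energy space $\mathbb H$ is $L^2(\Omega;E)$ with $\|\Psi\|^2=\int\Psi^*M\Psi\,dx$. Let $\mathfrak e$ be the closure of the symmetric gradient on $H^1(\Omega)$, and realize $D(\nabla)$ as $(v,\sigma)\mapsto(-\mathfrak e^*\sigma,\mathfrak ev)$. Then
$$\mathcal H=iM^{-1}(D(\nabla)+K)$$
is self-adjoint on $\mathbb H$. Its domain contains all $H^1$ fields of bounded support with $\sigma\nu=0$. *Exact solutions* are the functions $e^{-it\mathcal H}\Psi^0$. Section 7.4 recovers displacements from them.

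We use two regularity conditions.

**(R1)** Locally uniformly in $y\in S$, as $r\downarrow0$,
$$M(y+r\nu)=M_0(y)+rM_1(y)+o(r),\qquad K(y+r\nu)=K_0(y)+o(1),$$
with $M_0$ locally Lipschitz and $M_1,K_0$ continuous.

**(R2)** In addition to (R1), $S$ is $C^2$ and $M_0$ is $C^1$.

Both hold if $S$ is $C^2$ and $G,\rho,C$ are $C^1$ up to the boundary.

### 2.2 Frozen modes

Let $\mathfrak h=L^2((0,\infty);E)$, with variable $z$ and inner product $\langle\cdot,\cdot\rangle$ antilinear in the first slot. Let $\mathcal S\subset\mathfrak h$ be the Schwartz functions on $[0,\infty)$. A profile $F=(v_F,\sigma_F)$ is *free* at $y$ if $\sigma_F(0)\nu(y)=0$.

For $(y,\eta)\in T^*S$ and $\tau>0$, put
$$A_0=M_0^{-1}\big(iD(\nu)\partial_z-D(\eta)\big),\qquad \mathcal N(y,\eta,\tau)=\{F\in\mathcal S\text{ free}:A_0F=\tau F\}.$$
The elements of $\mathcal N$ are the surface waves, or *modes*, of the half-space frozen at $y$. A mode $\Phi$ is *normalized* if $\langle\Phi,M_0\Phi\rangle=1$.

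The real sextic
$$q(s)=\det\big(D(\eta+s\nu)+\tau M_0\big)$$
is a nonzero multiple of the determinant of the acoustic tensor of [H14]. The triple $(y,\eta,\tau)$ is *subsonic* if $q$ has no real root.

For a Lipschitz family of normalized modes $\Phi(y)\in\mathcal N(y,\eta(y),\tau(y))$, define a real vector field $V$ and a real function $\beta$ by
$$V\cdot\zeta=-\langle\Phi,D(\zeta)\Phi\rangle,$$
$$\beta=\operatorname{Im}\langle\Phi,(D(\nabla_S)+K_0)\Phi\rangle+\langle\Phi,z(\tau M_1-D(W\eta))\Phi\rangle .$$
Lemma 6 shows that $V$ is tangent to $S$ and nonzero. The transport equation is
$$\partial_ta+V\cdot\nabla_Sa+\tfrac12(\operatorname{div}_SV)a=i\beta a. \tag{2}$$
It conserves $\int|a|^2dS$. Thus the damping contemplated in the last remark of [H14, §9] does not occur. For smooth subsonic waves this is also implicit in [H11].

Let $h=1/\omega$ be the inverse frequency. Fix a cutoff $\chi(r)$, equal to $1$ near $0$ and supported in a thin collar. For $F\in L^2(S;\mathfrak h)$, put
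$$(\Lambda_hF)(y+r\nu)=h^{-1/2}\chi(r)F(y,r/h).$$
The maps $\Lambda_h:L^2(S;\mathfrak h)\to\mathbb H$ are uniformly bounded, and
$$\Lambda_h^*\Lambda_h=\chi(hz)^2\det(I+hzW)\,M(y+hz\nu). \tag{3}$$

### 2.3 Results

**Theorem 1 (ray series).** *Let the data be smooth, and use coordinates in which $\Omega$ is locally $\{r=x_3>0\}$. Let $\varphi$ be smooth and real on a connected open subset $O$ of this boundary piece. Suppose that, at each $(y,\nabla_S\varphi(y),1)$, the space $\mathcal N$ is one-dimensional and the real roots of $q$ are simple. Then their number is a constant $2m$, and $V$ is smooth.*

*Take $O$ to be a ray tube, meaning that each integral curve of $V$ meets a fixed transversal open arc exactly once. Then there are smooth normalized modes $\Phi(y)$, and real phases $\varphi_1,\dots,\varphi_m$ near $O$ with $\varphi_k|_O=\varphi$, with the following property. For each smooth time-independent solution $a$ of (2), problem (1) is solved to all orders in $h$ by a series*
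$$e^{i(\varphi(y)-t)/h}\sum_{j\ge0}h^jX_j(y,r/h)+\sum_{k=1}^m e^{i(\varphi_k(x)-t)/h}\sum_{j\ge1}h^jB_{k,j}(x),\qquad X_0=a\Phi .$$
*Each $X_j$ decays exponentially in $r/h$. The second sum consists of body waves travelling away from $S$.*

The case $m=0$, with $u=ihv$, is Hansen's construction.

**Theorem 2 (exact solutions).** *Assume (R1). Let $O\subset S$ be open and let $\varphi\in C^{1,1}_{\rm loc}(O)$ be real.*

*(a) Suppose $\mathcal N(y,\nabla_S\varphi(y),1)$ is spanned by a normalized, locally Lipschitz $\Phi:O\to\mathcal S$. Let $a_0\in L^2(O)$ have compact support, and suppose the integral curves of $V$ from this support remain in $O$ for $0\le t\le T$. Let $a$ solve (2) with $a(0)=a_0$, and put*
$$\Psi_h^{\rm ray}(t)=\Lambda_h\big(e^{i(\varphi-t)/h}a(t)\Phi\big).$$
*Then, as $h\to0$, we have $\|\Psi_h^{\rm ray}(t)\|\to\|a_0\|_{L^2}$ and*
$$\sup_{0\le t\le T}\big\|e^{-it\mathcal H}\Psi_h^{\rm ray}(0)-\Psi_h^{\rm ray}(t)\big\|\to0 .$$

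*(b) Frozen modes are necessary. Suppose exact solutions equal $\Lambda_h(e^{i(\varphi-t)/h}F)+o(1)$ in $L^2(0,T;\mathbb H)$, where $F\in L^2((0,T)\times O;\mathfrak h)$. Then $F(t,y)\in\mathcal N(y,\nabla_S\varphi(y),1)$ almost everywhere.*

Now assume (R2). A *branch* consists of an open set $\mathcal O\subset T^*S$ and a function $p:\mathcal O\to(0,\infty)$ such that:

- $\mathcal N(y,\eta,p(y,\eta))$ is one-dimensional;
- $p$, and locally a normalized generator $\Phi$ with values in $\mathcal S$, are $C^1$ together with all their fibre derivatives.

The subsonic modes always form a branch, by Lemma 6(c). Hansen's existence hypothesis says that its domain is $T^*S\setminus0$. The Hamiltonian field $H_p$ is continuous. Its integral curves, the *bicharacteristics*, need not be unique.

For $k=0,1$, let $\Sigma^k(\mathcal O)$ consist of the compactly supported functions that are $C^k$ together with all their fibre derivatives. With $\delta>0$ small, put
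$$\operatorname{Op}(\mathsf A)F(y)=\frac1{(2\pi h)^2}\int_{S\cap\{|y-y'|<\delta\}}\int_{T_yS}e^{i\eta\cdot(y-y')/h}\mathsf A(y,\eta)F(y')\,d\eta\,dS(y'),$$
$$\Pi_h(b)=\Lambda_h\operatorname{Op}\big(b\,\Phi\langle\Phi,\cdot\rangle\big)\Lambda_h^*,\qquad b\in\Sigma^0(\mathcal O).$$
This operator measures the energy on the branch, weighted by $b$. It does not depend on the phase of $\Phi$, so it is globally defined.

**Theorem 3 (global transport).** *Assume (R2), and let $(\mathcal O,p)$ be a branch. For every $b\in\Sigma^1(\mathcal O)$ and $T>0$,*
$$\sup_{|t|\le T}\Big\|e^{it\mathcal H}\Pi_h(b)e^{-it\mathcal H}-\Pi_h(b)-\int_0^te^{is\mathcal H}\Pi_h(H_pb)e^{-is\mathcal H}ds\Big\|_{\mathbb H\to\mathbb H}\to0 .$$

Call unit vectors $\Psi_h^0$ *surface data with law $\mu_0$* if $\mu_0$ is a compactly supported probability measure on $\mathcal O$ and $(\Psi_h^0,\Pi_h(b)\Psi_h^0)_{\mathbb H}\to\int b\,d\mu_0$ for all $b\in\Sigma^0(\mathcal O)$.

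**Corollary 4 (existence of surface waves).** *In the setting of Theorem 3, every point mass on $\mathcal O$ is the law of some surface data.*

*Let $\Psi_h(t)$ be the exact solutions with surface data of law $\mu_0$. Suppose all bicharacteristics from $\operatorname{supp}\mu_0$ stay in a compact set $Z\subset\mathcal O$ for $0\le t\le T$. Then*
$$\lim_{\ell\to\infty}\ \limsup_{h\to0}\ \sup_{0\le t\le T}\big\|1_{\{\operatorname{dist}(x,S)>\ell h\}}\Psi_h(t)\big\|=0 .$$
*Moreover, every sequence $h\to0$ has a subsequence with the following property. There is a random bicharacteristic $(y(t),\eta(t))$ with initial law $\mu_0$ such that, for every $t\in[0,T]$, the energy density $\Psi_h(t)^*M\Psi_h(t)\,dx$ converges weakly to the law of $y(t)$.*

The condition on bicharacteristics always holds for small $T$. It holds for every $T$ if $S$ is compact and $\mathcal O=T^*S\setminus0$, because $p$ is conserved and, by (7) below, homogeneous of degree one. If $\mu_0$ is a point mass whose bicharacteristic is unique, all the energy follows that ray.

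**Theorem 5 (sharpness).** *Let $\Omega=\{x_3>0\}$ be Euclidean, with constant isotropic stiffness. For density $1$, let $c_R=1/k$ be the Rayleigh speed, and let $\Phi_\pm$ be normalized modes at $\eta=\pm ke_1$, $\tau=1$.*

*For every $\varepsilon>0$ there is a density $\rho$ with*
$$\rho|_S=1,\qquad \|\rho-1\|_\infty+\operatorname{Lip}(\rho)<\varepsilon,$$
*and there are $T>0$, an $L^2$-normalized $a_0\in C_c^\infty(S)$ and a sequence $h\to0$ such that, uniformly on $[0,T]$,*
$$e^{-it\mathcal H}\Lambda_h(e^{ikx_1/h}a_0\Phi_+)=\sum_\pm\Lambda_h\big(e^{i(\pm kx_1-t)/h}a_\pm(t)\Phi_\pm\big)+o(1).$$
*The amplitudes are independent of $h$, and satisfy $\|a_+(t)\|^2+\|a_-(t)\|^2=1$ and $\|a_+(T)\|<\varepsilon$. Theorems 2(a) and 3 therefore fail if $o(r)$ is replaced by $O(r)$ in (R1).*

### 2.4 Bodies with no subsonic waves

At each point of $S$, take the transversely isotropic quadratic form
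$$C\epsilon:\epsilon=\lambda(\operatorname{tr}\epsilon)^2+2\mu|\epsilon|^2+4(\mu-\mu')\det e,\qquad\lambda\ge0,\quad 0<\mu'\le\mu,$$
where $e$ is the tangential $2\times2$ block of $\epsilon$. It is positive definite, since
$$2\mu|e|^2+4(\mu-\mu')\det e=2\mu'|e|^2+2(\mu-\mu')(\operatorname{tr}e)^2.$$

Take $\nu=e_3$ and $\eta\parallel e_1$. Then $(v_1,v_3)$ solves the isotropic half-space problem, while
$$\mu v_2''=(\mu'|\eta|^2-\rho\tau^2)v_2,\qquad v_2'(0)=0 .$$
The latter problem has no nonzero decaying solution. Hence $p=c_R|\eta|$, with the isotropic Rayleigh speed, is a branch on $T^*S\setminus0$.

If $\mu'<\rho c_R^2$, there is no subsonic mode in any direction, and $q$ has two simple real roots on the branch. The theorems of [H11, H14] do not apply, whereas Theorems 1–3 do.

## 3. The frozen problem

Consider $M_0(A_0-\tau)X=(f_1,f_2)$ for $X=(v,\sigma)$. Its second component gives
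$$\sigma=\tau^{-1}\mathsf C(iv'\odot\nu-v\odot\eta-f_2).$$
Substitution in the first gives a second-order system for $v$ with invertible leading coefficient. Equivalently,
$$(v,v')'=\mathcal A\,(v,v')+\tilde f, \tag{4}$$
where $\tilde f$ is linear in $f_1,f_2,f_2'$. The eigenvalues of $\mathcal A$ are the numbers $is$ with $q(s)=0$. In particular, homogeneous distributional solutions in $\mathfrak h$ belong to $\mathcal S$.

For $F,X\in\mathcal S$, integration by parts gives
$$\langle F,M_0A_0X\rangle-\langle M_0A_0F,X\rangle=-i\big(\overline{v_F}\cdot\sigma_X\nu+\overline{\sigma_F\nu}\cdot v_X\big)\big|_{z=0}. \tag{5}$$
For any two homogeneous solutions $Y_1,Y_2$, differentiation shows that
$$Y_1(z)^*D(\nu)Y_2(z)\ \text{ is constant.} \tag{6}$$

Let $\pi_y$ be the orthogonal projection of $E$ onto $\{\sigma\nu(y)=0\}$. A *test profile* is a function
$$X^{(1)}(z)+\pi_yX^{(2)}(z),\qquad X^{(1)},X^{(2)}\in C_c^\infty([0,\infty);E),\quad X^{(1)}(0)=0 .$$
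It is free at every $y$ and is as regular in $y$ as $\nu$ is. At a fixed $y$, every smooth compactly supported free profile has this form.

**Lemma 6.**

*(a) At fixed $(y,\eta,\tau)$, the functions $M_0(A_0-\tau)X$, with $X$ a test profile, are dense in $\mathcal N^\perp\subset\mathfrak h$.*

*(b) For a normalized mode, $V\cdot\nu=0$ and $V\cdot\eta=\tau$. On a branch,*
$$V=\partial_\eta p,\qquad \eta\cdot\partial_\eta p=p. \tag{7}$$

*(c) Existence of a subsonic mode is an open condition on $(M_0,\nu,\eta)$. Its frequency $\tau$ is unique and $\dim\mathcal N=1$. The frequency and, locally, a normalized generator are smooth functions of $(M_0,\nu,\eta)$.*

*Proof.* (a) By (5), these functions lie in $\mathcal N^\perp$. Suppose $F\in\mathfrak h$ is orthogonal to all of them. Then $F$ is a homogeneous distributional solution, so $F\in\mathcal S$. Since $v_X(0)$ is arbitrary, (5) shows that $F$ is free. Thus $F\in\mathcal N$.

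(b) Both $\Phi$ and $\partial_z\Phi$ are decaying homogeneous solutions. By (6),
$$\Phi^*D(\nu)\Phi=\Phi^*D(\nu)\partial_z\Phi=0.$$
The first identity gives $V\cdot\nu=0$. The second gives $\tau=\langle\Phi,M_0A_0\Phi\rangle=V\cdot\eta$. For (7), differentiate $A_0\Phi=p\Phi$ in $\eta$, pair with $M_0\Phi$, and apply (5) to the free profile $\partial_\eta\Phi$.

(c) We use the following facts of Barnett–Lothe theory [H14, Theorem 3.1, Propositions 4.1 and A.1]. In the subsonic range, the decaying solutions have $v(z)=e^{izQ}v(0)$. They are free exactly when $v(0)$ lies in the kernel of the Hermitian impedance matrix. Both $Q$ and that matrix are smooth in the parameters. The determinant of the impedance matrix has at most one zero in $\tau$, and this zero is simple.

The implicit function theorem now gives (c). Using $G$ to define depth and horizontal directions, as [H14] does, only rescales $z$ and multiplies the profiles by a factor $e^{icz}$ with $c$ real. ∎

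In the subsonic case, the hypothesis on $\Phi$ in Theorem 2(a) therefore reduces to the eikonal equation $p(y,\nabla_S\varphi)=1$. A global choice of $\Phi$ exists because complex line bundles over a noncompact surface are trivial.

## 4. Expansion of the generator

Put $\nabla^h=-ih\nabla_S$, and define
$$\hat A=M_0^{-1}\big(iD(\nu)\partial_z-D(\nabla^h)\big),\qquad \hat B=M_0^{-1}\big(iK_0+zD(W\nabla^h)-zM_1\hat A\big).$$
Coefficients always stand to the left of derivatives.

**Lemma 7.** *Assume (R1). Let $F$ be free, with $y$-support in a fixed compact set. If the norm on the right below is finite, then $\Lambda_hF\in\operatorname{dom}\mathcal H$ and*
$$\big\|\mathcal H\Lambda_hF-\Lambda_h(h^{-1}\hat A+\hat B)F\big\|\le o(1)\,\big\|(1+z)^2(|F|+|\partial_zF|+|\nabla^hF|)\big\|_{L^2}.$$
*The factor $o(1)$ is independent of $F$.*

*Proof.* The collar coordinates are bi-Lipschitz. Hence $\Lambda_hF$ is in $H^1$, and it has zero traction. Almost everywhere, $\nabla=\nu\partial_r+(I+rW)^{-1}\nabla_S$. With $r=hz$, this gives
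$$h\mathcal H=M^{-1}\big(iD(\nu)\partial_z-D((I+hzW)^{-1}\nabla^h)+ihK\big).$$
Insert the expansions
$$M^{-1}=M_0^{-1}-rM_0^{-1}M_1M_0^{-1}+o(r),\quad (I+rW)^{-1}=I-rW+O(r^2),\quad K=K_0+o(1).$$
The result is $\hat A+h\hat B$ plus a first-order operator in $(\partial_z,\nabla^h)$. The coefficients of this remainder are bounded by $h(1+z)\varpi(hz)$, where $\varpi$ is bounded and $\varpi(0+)=0$. Such a function satisfies $\sup_z\varpi(hz)/(1+z)\to0$.

Finally, the term containing $\chi'$ is supported where $z\ge c/h$, so it is bounded by $Ch(1+z)|F|$. ∎

Define
$$A_1F=M_0^{-1}\big(iD(\nabla_S)F+iK_0F+zD(W\eta)F-zM_1A_0F\big).$$
Let $\eta=\nabla_S\varphi$, and let $F:S\to\mathcal S$ be Lipschitz, free and compactly supported. Since $\nabla^h(e^{i\varphi/h}F)=e^{i\varphi/h}(\eta+\nabla^h)F$, Lemma 7 gives
$$\mathcal H\Lambda_h(e^{i\varphi/h}F)=\Lambda_he^{i\varphi/h}\big(h^{-1}A_0F+A_1F\big)+o(1). \tag{8}$$

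For a Lipschitz family of normalized modes, $\operatorname{div}_SV=-2\operatorname{Re}\langle\Phi,D(\nabla_S)\Phi\rangle$, and $\langle\Phi,K_0\Phi\rangle$ is imaginary. Therefore, for a scalar function $a$,
$$\langle\Phi,M_0A_1(a\Phi)\rangle=-i\big(V\cdot\nabla_Sa+\tfrac12(\operatorname{div}_SV)a-i\beta a\big). \tag{9}$$

## 5. Proof of Theorem 1

Write $\eta=\nabla_S\varphi$, $L(x,\zeta)=-D(\zeta)-M(x)$ and $\mathbf t(v,\sigma)=\sigma\nu$.

**Outgoing roots.** Simple real roots of a real polynomial stay real and vary smoothly. Since all real roots are simple throughout $O$, their number is constant.

At such a root $s_k$, the kernel of $L(y,\eta+s_k\nu)$ is spanned by a unit vector $\mathbf e_k$. Exactly one eigenvalue crosses zero there, with derivative $-\mathbf e_k^*D(\nu)\mathbf e_k\ne0$.

The Schur complement of the stress block of $L$ is the acoustic tensor, which is positive definite for large $|s|$. So $L$ has the same inertia as $s\to\pm\infty$, and exactly half of the crossings have positive derivative. Label these $s_1,\dots,s_m$. They are the waves whose energy flux points into the body.

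The remaining $6-2m$ roots form conjugate pairs. Hence the decaying homogeneous solutions form a smooth bundle $\mathcal D$ of rank $3-m$.

**The traction map.** For $(X,\alpha)\in\mathcal D_y\oplus\mathbb C^m$, put
$$Y=X+\sum_{k=1}^m\alpha_ke^{is_kz}\mathbf e_k,\qquad \mathcal T(X,\alpha)=\mathbf tY(0)\in\mathbb C^3 .$$
By (6), the decaying and oscillating terms in $Y^*D(\nu)Y$ vanish. Thus
$$Y(0)^*D(\nu)Y(0)=\sum_k|\alpha_k|^2\mathbf e_k^*D(\nu)\mathbf e_k .$$
If $\mathbf tY(0)=0$, the left side is zero, which forces $\alpha=0$. Hence $\ker\mathcal T=\mathcal N$, and $\mathcal T$ has constant rank two.

It follows that $\mathcal N$ is a smooth line bundle and that $V$ is smooth. A ray tube is contractible, so it carries a smooth normalized $\Phi$.

Applying (6) to $\Phi$ and $Y$ gives $\overline{v_\Phi(0)}\cdot\mathbf tY(0)=0$. Also $v_\Phi(0)\neq0$, since otherwise $\Phi$ would have zero Cauchy data. Therefore $\operatorname{ran}\mathcal T=v_\Phi(0)^\perp$.

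**A solvability criterion.** Let $\mathcal E$ consist of the smooth functions of $(y,z)$ whose derivatives are all $O(e^{-\gamma z})$, locally in $y$, for some $\gamma>0$. Given $f\in\mathcal E$ and a smooth $g:O\to\mathbb C^3$, we claim that
$$M_0(A_0-1)X=f,\qquad \mathbf t\Big(X(0)+\sum_k\alpha_k\mathbf e_k\Big)=g$$
has a solution with $X\in\mathcal E$ and $\alpha$ smooth if and only if
$$\langle\Phi,f\rangle=-i\,\overline{v_\Phi(0)}\cdot g. \tag{10}$$

Let $P_-$ be the spectral projection of $\mathcal A$ for the open left half-plane. The formula
$$\int_0^ze^{(z-z')\mathcal A}P_-\tilde f\,dz'-\int_z^\infty e^{(z-z')\mathcal A}(I-P_-)\tilde f\,dz'$$
solves (4). It gives a particular solution $X^p\in\mathcal E$, because the $y$-derivatives of the first kernel decay exponentially and those of the second grow at most polynomially.

By (5), $\langle\Phi,f\rangle=-i\overline{v_\Phi(0)}\cdot\mathbf tX^p(0)$. Thus (10) says exactly that $g-\mathbf tX^p(0)\in\operatorname{ran}\mathcal T$. Constant rank provides a smooth preimage, which proves the claim.

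**Body waves.** We use Lax's construction [L]. Since the crossing eigenvalue has nonzero normal derivative, Hamilton–Jacobi theory gives $\varphi_k$ near $O$ with
$$\det L(x,\nabla\varphi_k)=0,\qquad \varphi_k|_O=\varphi,\qquad\partial_r\varphi_k|_O=s_k.$$
Extend $\mathbf e_k$ as a smooth generator of the kernel. With $B_{k,0}=0$, the amplitude equations are
$$L(x,\nabla\varphi_k)B_{k,j}=-i(D(\nabla)+K)B_{k,j-1}.$$
Write $B_{k,j}=B_{k,j}^\perp+\alpha_{k,j}\mathbf e_k$, with the first term orthogonal to $\mathbf e_k$. Then $B_{k,j}^\perp$ is determined by $B_{k,j-1}$.

The next equation is solvable when $\mathbf e_k^*(D(\nabla)+K)B_{k,j}=0$. This is a linear ODE for $\alpha_{k,j}$ along the real vector field $(\mathbf e_k^*D^l\mathbf e_k)_l$, which is transversal to $S$. So $\alpha_{k,j}|_O$ can be prescribed freely, and the solutions exist on a neighbourhood independent of $j$.

**The recursion.** Taylor expansion in $r=hz$ gives $e^{-i\varphi/h}h\mathcal He^{i\varphi/h}\sim\sum_{l\geq0} h^lA_l$. Here $A_0,A_1$ are as above, and every $A_l$ preserves $\mathcal E$. For $j\ge1$ it remains to solve
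$$(A_0-1)X_j=-\sum_{l=1}^jA_lX_{j-l},\qquad \mathbf t\Big(X_j(0)+\sum_k\alpha_{k,j}\mathbf e_k\Big)=-\mathbf t\sum_kB^\perp_{k,j}\quad\text{on }O.$$

For $j=1$ we have $B_{k,1}^\perp=0$. By (9), condition (10) is then the stationary equation (2) for $a$.

Suppose the equations are solved through order $j$. Adding $a_j\Phi$ to $X_j$ preserves them and leaves $B_{k,j}$ and $B^\perp_{k,j+1}$ unchanged. By (9), condition (10) at order $j+1$ becomes
$$V\cdot\nabla_Sa_j+\tfrac12(\operatorname{div}_SV)a_j-i\beta a_j=\text{a known smooth function}.$$
This is solvable on the ray tube, which completes the induction. ∎

## 6. Proof of Theorem 2

**Density of correctors.** Fix an open set $O'\Subset O$. Let $\mathcal X$ be the span of the products $f(t,y)X$, where $f$ is Lipschitz with compact support in $(0,T)\times O'$ and $X$ is a test profile.

Suppose $F\in L^2((0,T)\times O';\mathfrak h)$ is orthogonal to $M_0(A_0-1)\mathcal X$. Vary $f$, and let $X^{(1)},X^{(2)}$ range over countable $H^1$-dense sets. For almost every $(t,y)$, we find that $F(t,y)$ is orthogonal to $M_0(A_0-1)X$ for all test profiles $X$. By Lemma 6(a), $F(t,y)\in\mathcal N$. Together with (5), this gives
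$$\big(M_0(A_0-1)\mathcal X\big)^\perp=\{F:F(t,y)\in\mathcal N\text{ a.e.}\}. \tag{11}$$

**Part (b).** For $X\in\mathcal X$, an exact solution is orthogonal in $L^2(0,T;\mathbb H)$ to
$$h(i\partial_t-\mathcal H)\Lambda_h(e^{i(\varphi-t)/h}X).$$
Let $h\to0$ and use (3) and (8). This shows that $F\perp M_0(A_0-1)\mathcal X$, so (11) applies.

**Part (a).** The field $V$ is locally Lipschitz, so its flow $\Theta_t$ is locally bi-Lipschitz. Put $g=i\beta-\frac12\operatorname{div}_SV\in L^\infty_{\rm loc}$. The solution of (2) is
$$a(t,\Theta_ty)=a_0(y)\exp\int_0^tg(\Theta_sy)\,ds. \tag{12}$$
The Jacobian of $\Theta_t$ is $\exp\int_0^t(\operatorname{div}_SV)(\Theta_sy)\,ds$ almost everywhere. Hence $\|a(t)\|=\|a_0\|$, and (3) gives $\|\Psi_h^{\rm ray}(t)\|\to\|a_0\|$.

By density and unitarity, we may now assume that $a_0$ is Lipschitz. Choose $O'$ to contain the supports of $a(t)$ for $0\le t\le T$.

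Take uniformly bounded Lipschitz functions $g_n\to g$ in $L^2(O')$, and define $a_n$ by (12) with $g_n$ in place of $g$. Then $a_n$ is Lipschitz, $a_n\to a$ in $L^\infty(0,T;L^2)$, and
$$d_n:=(\partial_t+V\cdot\nabla_S-g)a_n=(g_n-g)a_n\to0\quad\text{in }L^2 .$$
By (9), the square-integrable profile
$$R_n=i(\partial_ta_n)\Phi-A_1(a_n\Phi)-id_n\Phi$$
satisfies $\langle\Phi,M_0R_n\rangle=0$ almost everywhere. Since $\Phi$ spans $\mathcal N$, (11) provides $X_n\in\mathcal X$ with
$$\|R_n-(A_0-1)X_n\|_{L^2}\le1/n.$$

Set $\Psi_{h,n}=\Lambda_he^{i(\varphi-t)/h}(a_n\Phi+hX_n)$. For fixed $n$, (8) gives
$$(i\partial_t-\mathcal H)\Psi_{h,n}=\Lambda_he^{i(\varphi-t)/h}\big(id_n\Phi+R_n-(A_0-1)X_n\big)+o(1)$$
in $L^2(0,T;\mathbb H)$. The function $\Psi_{h,n}$ is Lipschitz in $t$ with values in $\mathbb H$, and bounded with values in $\operatorname{dom}\mathcal H$. Duhamel's formula therefore yields
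$$\limsup_{h\to0}\sup_t\big\|e^{-it\mathcal H}\Psi_h^{\rm ray}(0)-\Psi_h^{\rm ray}(t)\big\|\le C\Big(\sup_t\|a-a_n\|+\|d_n\|_{L^2}+\frac1n\Big).$$
The constant is independent of $n$. Let $n\to\infty$. ∎

## 7. Proofs of Theorem 3 and Corollary 4

In this section, $x\in\mathbb R^2$ denotes $C^2$ coordinates on $S$. We write $\eta=\sum\xi_\alpha\nabla_Sx^\alpha$ and $dS=\jmath(x)\,dx$. Operator remainders are measured in operator norm.

### 7.1 Calculus with rough symbols

Extend the definition of $\Sigma^k$ to symbols whose values are bounded operators between Hilbert spaces. Put
$$\check{\mathsf A}(x,s)=(2\pi)^{-2}\int e^{is\cdot\xi}\mathsf A(x,\xi)\,d\xi,\qquad \operatorname{op}(\mathsf A)w(x)=\int\check{\mathsf A}(x,s)w(x-hs)\,ds .$$

**Lemma 8.** *Let $\mathsf A,\mathsf B\in\Sigma^0$, and take adjoints in $L^2(dx)$.*

*(a) The operators $\operatorname{op}(\mathsf A)$ are uniformly bounded. They commute with bounded continuous scalar functions of $x$ up to $o(1)$. Moreover,*
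$$\operatorname{op}(\mathsf A)\operatorname{op}(\mathsf B)=\operatorname{op}(\mathsf{AB})+o(1),\qquad \operatorname{op}(\mathsf B)^*=\operatorname{op}(\mathsf B^*)+o(1).$$

*(b) If $\mathsf B\in\Sigma^1$, then*
$$\operatorname{op}(\mathsf A)\operatorname{op}(\mathsf B)=\operatorname{op}(\mathsf{AB}-ih\,\partial_\xi\mathsf A\cdot\partial_x\mathsf B)+o(h),$$
$$\operatorname{op}(\mathsf B)^*=\operatorname{op}(\mathsf B^*-ih\,\partial_x\cdot\partial_\xi\mathsf B^*)+o(h).$$

*(c) If $\mathsf A$ is $\mathfrak h$-valued, then $\limsup_{h\to0}\|\operatorname{op}(\mathsf A)\|\le\sup\|\mathsf A\|$.*

*Proof.* Minkowski's inequality gives $\|\operatorname{op}(\mathsf A)\|\le\int\sup_x\|\check{\mathsf A}(x,s)\|\,ds$, and the integrand decreases rapidly. The product and the adjoint, applied to $w$, are
$$\iint\check{\mathsf A}(x,s)\check{\mathsf B}(x-hs,s')w(x-hs-hs')\,ds\,ds',\qquad \int(\mathsf B^*)^\vee(x-hs,s)w(x-hs)\,ds .$$
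Expand the symbols in their argument $x-hs$, to order zero for (a) and to order one for (b). Use $s\check{\mathsf A}=(i\partial_\xi\mathsf A)^\vee$. The same Minkowski bound, uniform continuity and dominated convergence give the stated remainders. A scalar multiplier is treated in the same way.

For (c), take $\gamma>\sup\|\mathsf A\|$ and write $(\gamma^2-\|\mathsf A\|^2)^{1/2}=\gamma+d$, with $d\in\Sigma^0$. By (a),
$$\gamma^2-\operatorname{op}(\mathsf A)^*\operatorname{op}(\mathsf A)=(\gamma+\operatorname{op}(d))^*(\gamma+\operatorname{op}(d))+o(1).$$
The product on the right is nonnegative. ∎

For a symbol supported over a chart, $\operatorname{Op}(\mathsf A)=\operatorname{op}(\mathsf A)+O(h)$. Indeed, both kernels are negligible away from the diagonal. Near it, the kernel of $\operatorname{Op}(\mathsf A)$ with respect to $dx'$ is
$$h^{-2}\check{\mathsf A}\Big(x,\frac{x-x'+O(|x-x'|^2)}h\Big)\frac{\jmath(x')}{\jmath(x)}.$$
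The two kernels thus differ by $O(h^{-1}(1+|x-x'|/h)^{-3})$, and Schur's test applies.

On compact subsets of $S$, (3) gives $|\Lambda_h^*\Lambda_h-M_0|\le o(1)(1+z)$. A partition of unity, Lemma 8(a) and the normalization of $\Phi$ now give
$$\begin{gathered}\Pi_h(b)\Pi_h(c)=\Pi_h(bc)+o(1),\qquad\Pi_h(b)^*=\Pi_h(\bar b)+o(1),\\ f\,\Pi_h(b)=\Pi_h(f|_S\,b)+o(1)\quad\text{for }f\in C_b(\overline\Omega).\end{gathered} \tag{13}$$
Since the symbol $(1+z)b\Phi\langle\Phi,\cdot\rangle$ also belongs to $\Sigma^0$,
$$\big\|1_{\{\operatorname{dist}(\cdot,S)>\ell h\}}\Pi_h(b)\big\|\le C_b/\ell . \tag{14}$$

### 7.2 The effective surface equation

Work on an open subset of $\mathcal O$ over one chart, on which $\Phi$ has been chosen. Let $\mathcal U$ be a relatively compact open subset of it. Let $\psi$ be a real smooth cutoff supported in the larger set and equal to $1$ on $\mathcal U$.

Compute $\beta$, $A_1$ and $\operatorname{div}_SV$ with $\xi$ held fixed. Define
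$$\tilde\beta=\beta-i\,\partial_xp\cdot\langle\Phi,M_0\partial_\xi\Phi\rangle,\qquad P_h=\operatorname{Re}\operatorname{op}\big(\psi(p-h\tilde\beta)\big).$$
The normalization of $\Phi$ makes $\tilde\beta$ real. The operator $P_h$ is bounded and self-adjoint on $L^2(dx)$. For $c\in\Sigma^0(\mathcal U)$, put
$$J(c)=\Lambda_h\operatorname{op}(\jmath^{-1/2}c\,\Phi),\qquad U_c(t)=e^{it\mathcal H}J(c)e^{-itP_h/h}.$$

**Proposition 9.** *For $c\in\Sigma^1(\mathcal U)$, uniformly for $|t|\le T$,*
$$U_c(t)=J(c)+\int_0^tU_{H_pc}(s)\,ds+o(1).$$

*Proof.* Put $\tilde c=\jmath^{-1/2}c$ and $F=\tilde c\,\Phi$. Let $X$ be a finite sum of test profiles multiplied by functions in $C_c^\infty(\mathcal U)$. Set $J^X=\Lambda_h\operatorname{op}(F+hX)$.

The range of $\operatorname{op}(F+hX)$ consists of free profiles, and $\nabla^h\operatorname{op}(F)=\operatorname{op}((\eta+\nabla^h)F)$. Lemma 7 therefore gives
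$$\mathcal HJ^X=\Lambda_h\operatorname{op}\big(h^{-1}pF+A_1F+A_0X\big)+o(1).$$
Lemma 8 gives
$$h^{-1}J^XP_h=\Lambda_h\operatorname{op}\Big(h^{-1}pF-i\partial_xp\cdot\partial_\xi F-\big(\tilde\beta+\tfrac i2\partial_x\cdot\partial_\xi p\big)F+pX\Big)+o(1).$$
Subtracting, we obtain
$$\mathcal HJ^X-h^{-1}J^XP_h+iJ(H_pc)=\Lambda_h\operatorname{op}\big(R+(A_0-p)X\big)+o(1), \tag{15}$$
where
$$R=A_1F+i\partial_xp\cdot\partial_\xi F+\big(\tilde\beta+\tfrac i2\partial_x\cdot\partial_\xi p\big)F+i\jmath^{-1/2}(H_pc)\Phi\ \in\Sigma^0 .$$

By (7), $\operatorname{div}_SV=\partial_x\cdot\partial_\xi p+\jmath^{-1}H_p\jmath$. Using (9) and the definition of $\tilde\beta$, we find
$$\langle\Phi,M_0R\rangle=-i\big(H_p\tilde c+\tfrac12\jmath^{-1}(H_p\jmath)\tilde c\big)+i\jmath^{-1/2}H_pc=0 .$$

Fix $\varepsilon>0$. At each point of $\operatorname{supp}R$, Lemma 6(a) provides a test profile $X$ with $\|R+(A_0-p)X\|_{\mathfrak h}<\varepsilon$. This inequality persists nearby. Combine finitely many such profiles with nonnegative smooth weights whose sum is at most $1$, and equals $1$ on $\operatorname{supp}R$. The resulting $X$ satisfies the inequality everywhere.

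By Lemma 8(c), the norm of (15) is then at most $C\varepsilon+o(1)$, with $C$ independent of $X$. Hence
$$\frac d{dt}\big(e^{it\mathcal H}J^Xe^{-itP_h/h}\big)=U_{H_pc}(t)+O(\varepsilon)+o(1),$$
the derivative being taken strongly. Integrate and use $J^X=J(c)+O(h)$. Then let $h\to0$, followed by $\varepsilon\to0$. ∎

**Proof of Theorem 3.** By a partition of unity, assume $b\in\Sigma^1(\mathcal U)$. Choose a real $c\in C_c^\infty(\mathcal U)$ equal to $1$ near $\operatorname{supp}b$.

Section 7.1 gives $J(c_1)J(c_2)^*=\Pi_h(c_1\bar c_2)+o(1)$. Here the factor $\jmath$ from the adjoint cancels the two factors $\jmath^{-1/2}$. Thus
$$U_{c_1}(t)U_{c_2}(t)^*=e^{it\mathcal H}\Pi_h(c_1\bar c_2)e^{-it\mathcal H}+o(1).$$
Apply the product rule to the integral expressions in Proposition 9. It gives
$$U_b(t)U_c(t)^*=J(b)J(c)^*+\int_0^t\big(U_{H_pb}U_c^*+U_bU_{H_pc}^*\big)(s)\,ds+o(1).$$
Since $cH_pb+bH_pc=H_pb$, this is the assertion. ∎

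### 7.3 Proof of Corollary 4

**Initial data.** Given $(x_0,\xi_0)$, choose an $L^2$-normalized $w\in C_c^\infty(\mathbb R^2)$ and put
$$w_h=h^{-1/2}w\big((x-x_0)/\sqrt h\big)e^{i\xi_0\cdot x/h}.$$
The definition of $\operatorname{op}$ and dominated convergence give $\operatorname{op}(\mathsf A)w_h=\mathsf A(x_0,\xi_0)w_h+o(1)$. If $c(x_0,\xi_0)=1$, it follows that $\|J(c)w_h\|\to1$ and
$$\Pi_h(b)J(c)w_h=b(x_0,\xi_0)J(c)w_h+o(1).$$
After normalization, these are surface data with law $\delta_{(x_0,\xi_0)}$.

**Limit measures.** Put $m_h^t(b)=(\Psi_h(t),\Pi_h(b)\Psi_h(t))_{\mathbb H}$. By (13), the square-root argument of Lemma 8(c) gives $\limsup\|\Pi_h(b)\|\le\sup|b|$. Applied to $(b+\varepsilon)^{1/2}$, it also shows that limits of $m_h^t(b)$ are nonnegative when $b\ge0$.

For $b\in\Sigma^1$, Theorem 3 shows that the functions $t\mapsto m_h^t(b)$ are equi-Lipschitz up to $o(1)$. Apply Arzelà–Ascoli on a countable subset of $\Sigma^1$ that is dense in $C_0(\mathcal O)$. Along a subsequence, $m_h^t(b)\to\mu_t(b)$ uniformly in $t$, for every $b\in\Sigma^0$. The $\mu_t$ are positive measures of mass at most one, and
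$$\mu_t(b)=\mu_0(b)+\int_0^t\mu_s(H_pb)\,ds,\qquad b\in\Sigma^1(\mathcal O). \tag{16}$$

**No mass is lost.** We use the superposition principle [AGS, Theorem 8.2.1]. It states that a narrowly continuous family of probability measures on $\mathbb R^n$, solving the continuity equation for a bounded Borel vector field, is the family of time marginals of a probability measure on integral curves of that field.

Choose $g\in\Sigma^1(\mathcal O)$ with $0\le g\le1$ and $g=1$ near $Z$. Define
$$\iota(y,\eta)=g(y,\eta)\,(1,y,\eta)\in\mathbb R^7 .$$
This is a $C^1$ embedding on $\{g>0\}$, and both $\iota$ and $d\iota$ vanish on $\{g=0\}$. So $d\iota(H_p)$, extended by zero off the range of $\iota$, is a well-defined bounded Borel field on $\mathbb R^7$.

For smooth $f$, the function $f\circ\iota-f(0)$ lies in $\Sigma^1$. By (16), the probability measures
$$\iota_*\mu_t+(1-\mu_t(\mathcal O))\delta_0$$
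solve the continuity equation for this field. They are supported in the compact set $\iota(\mathcal O)\cup\{0\}$ and are narrowly continuous.

Almost every curve given by superposition starts in $\iota(\operatorname{supp}\mu_0)$ and stays in that compact set. Until it reaches $0$, it is the image of a bicharacteristic. It therefore stays in $\iota(Z)$, where the first coordinate equals $1$, and never reaches $0$.

Consequently $\mu_t(Z)=1$, and $\mu_t$ is the law at time $t$ of a random bicharacteristic.

**Conclusion.** By (13), uniformly in $t$,
$$\|\Psi_h(t)-\Pi_h(g)\Psi_h(t)\|^2\to1-2\mu_t(g)+\mu_t(g^2)=0 .$$
Every sequence has a subsequence with this property, so it holds for the whole family. Estimate (14) now gives confinement. Finally, for $f\in C_b(\overline\Omega)$, along the chosen subsequence,
$$\int f\,\Psi_h(t)^*M\Psi_h(t)=m_h^t(f|_S\,g)+o(1)\to\int f(y)\,d\mu_t(y,\eta).\qquad∎$$

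### 7.4 Displacements

The initial data in Theorem 2(a) and Corollary 4 satisfy $1_{\{|\mathcal H|<1\}}\Psi_h^0\to0$. To see this, it suffices to write $\Psi_h^0=h\mathcal H\Psi_h'+o(1)$ with $\Psi_h'$ bounded.

For Lipschitz $a_0$, such a representation follows from (8). General $a_0$ are then handled by density. For Corollary 4, write $\Pi_h(g)$, up to $o(1)$, as a finite sum of operators $J(c_1)J(c_2)^*$ with $c_1\in\Sigma^1$, and use $J(c_1)=h\mathcal HJ(c_1/p)+o(1)$.

We may thus replace $\Psi_h$ by $\tilde\Psi_h=1_{\{|\mathcal H|\ge1\}}\Psi_h$, with error $o(1)$ for all times. Let $u_h$ be the first component of $i\mathcal H^{-1}\tilde\Psi_h$. Then $\tilde\Psi_h=(\partial_tu_h,\mathsf C\epsilon(u_h))$. So $u_h$ is an exact finite-energy solution of the second-order traction-free problem, with the stated asymptotics.

## 8. Proof of Theorem 5

The constant phases of $\Phi_\pm$ are immaterial. Let $c_p>c_s$ be the body-wave speeds for density $1$, and put $q_{p,s}=(1-c_R^2/c_{p,s}^2)^{1/2}$, so that $0<q_s<q_p<1$. The velocity component of the classical Rayleigh mode $\Phi_+$ is a real multiple of
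$$(1+q_s^2)(i,0,-q_p)e^{-kq_pz}-2q_p(iq_s,0,-1)e^{-kq_sz}.$$
By reflection, we may write $v_\pm=(\pm if_1,0,f_3)$ with $f_1,f_3$ real. Then
$$\overline{v_+}\cdot v_-=\overline{v_-}\cdot v_+=f_3^2-f_1^2 .$$
This function is analytic. It is not identically zero, because $|f_1/f_3|\to q_s<1$ at infinity. Hence there is a real $\psi\in C_c^\infty(1,2)$, arbitrarily small in $C^1$, with
$$\kappa:=\tfrac12\int\psi\,(f_3^2-f_1^2)\,dz>0 .$$

**The density.** Put $h_n=2^{-n^2}$ and
$$\rho(x)=1+\sum_{n\ge1}h_n\,\psi(x_3/h_n)\cos(2kx_1/h_n).$$
The summands have disjoint supports. Therefore $|\rho-1|\le\|\psi\|_\infty\min(x_3,1)$ and $|\nabla\rho|\le\|\psi'\|_\infty+2k\|\psi\|_\infty$. Taking $\psi$ small gives the required bounds.

Let $\mathcal H^0$ be the generator for density $1$, and let $I_v(v,\sigma)=(v,0)$. Then $\mathcal H=\mathcal H^0+(\rho^{-1}-1)I_v\mathcal H^0$. For $h=h_n$ and $z=x_3/h$,
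$$\Big|\frac{\rho^{-1}-1}h+\psi(z)\cos\frac{2kx_1}h\Big|\le Ch+Cz\,1_{\{z\le2h_{n+1}/h_n\}\cup\{z\ge h_{n-1}/h_n\}}. \tag{17}$$
The right side, multiplied by any fixed Schwartz profile, tends to zero in $\mathfrak h$.

**Coupled amplitudes.** Let $a_\pm$ solve
$$(\partial_t\pm c_R\partial_1)a_\pm=i\kappa a_\mp,\qquad a_+(0)=a_0,\quad a_-(0)=0 . \tag{18}$$
They are smooth and compactly supported on bounded time intervals, and $\|a_+\|^2+\|a_-\|^2=1$. Set $F_{\pm1}=a_\pm\Phi_\pm$, $F_{\pm3}=0$, and
$$\Psi=\Lambda_h\sum_{l=\pm1,\pm3}e^{i(lkx_1-t)/h}(F_l+hX_l),\qquad X_l\in\mathcal X .$$

Direct differentiation gives $h\mathcal H^0\Psi=\Psi+O(h)$, also with any polynomial weight in $z$. Using (8) for $\mathcal H^0$, together with (17), we get
$$(i\partial_t-\mathcal H)\Psi=\Lambda_h\sum_le^{i(lkx_1-t)/h}\big(R_l-(A_0(lke_1)-1)X_l\big)+o(1),$$
where
$$R_{\pm1}=i(\partial_ta_\pm)\Phi_\pm-A_1(a_\pm\Phi_\pm)+\tfrac12\psi a_\mp I_v\Phi_\mp,\qquad R_{\pm3}=\tfrac12\psi a_\pm I_v\Phi_\pm .$$

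For $\mathcal H^0$ we have $V=\pm c_Re_1$ and $\beta=0$. By (9) and (18),
$$\langle\Phi_\pm,M_0R_{\pm1}\rangle=i(\partial_t\pm c_R\partial_1)a_\pm+\kappa a_\mp=0 .$$
For $l=\pm3$, the speed $c_R/3$ is subsonic and differs from $c_R$, so $\mathcal N=0$.

By (11), we can therefore choose the $X_l$ to make all four residual profiles arbitrarily small in $L^2$. Duhamel's formula, used as in Section 6, proves the asserted expansion of the exact solution.

**Reversal.** Take the Fourier transform of (18) in $x_1$, with dual variable $\zeta$. Writing $\lambda_\zeta=(\kappa^2+c_R^2\zeta^2)^{1/2}$, we obtain
$$\hat a_+(t)=\Big(\cos t\lambda_\zeta-i\frac{c_R\zeta}{\lambda_\zeta}\sin t\lambda_\zeta\Big)\hat a_0 .$$
At $T=\pi/(2\kappa)$ this bounded continuous multiplier vanishes at $\zeta=0$. Dilating $a_0$ sufficiently in $x_1$, with its norm fixed, gives $\|a_+(T)\|<\varepsilon$.

Thus almost all the energy at time $T$ is in the reversed wave. That wave is asymptotically orthogonal to $\Lambda_h(e^{ikx_1/h}F)$ for every fixed profile $F$. So the conclusion of Theorem 2(a) fails, whatever transport equation is used.

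For Theorem 3, take $b=b_1(y)b_2(\eta)$. Choose $b_1=1$ near the supports of the amplitudes, and choose $b_2$ equal to $1$ near $ke_1$ and $0$ near $-ke_1$. The definition of $\operatorname{op}$ gives
$$\operatorname{op}(\mathsf A)(e^{i\eta_0\cdot y/h}F)=e^{i\eta_0\cdot y/h}\mathsf A(y,\eta_0)F+o(1).$$
Hence $m_h^t(b)\to\|a_+(t)\|^2$, whereas $m_h^t(H_pb)\to0$. Since $\|a_+(t)\|$ is not constant, the conclusion of Theorem 3 fails too. ∎

## References

- **[AE]** J. E. Avron, A. Elgart, *Adiabatic theorem without a gap condition*, Comm. Math. Phys. 203 (1999).
- **[AGS]** L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.
- **[B]** V. M. Babich, *Rayleigh waves concentrated in a small neighborhood of a moving curve*, J. Math. Sci. 224 (2017), 11–19.
- **[Be]** A. Benoit, *Geometric optics expansions for linear hyperbolic boundary value problems and optimality of energy estimates for surface waves*, Differential Integral Equations 27 (2014), 531–562.
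- **[BDL]** N. Burq, B. Dehman, J. Le Rousseau, *Measure propagation along a $C^0$-vector field and wave controllability on a rough compact manifold*, arXiv:2306.01023.
- **[BHSU]** V. Brytik, M. de Hoop, H. Smith, G. Uhlmann, *The elastic wave equation of limited smoothness*, arXiv:1009.0933.
- **[BK]** V. M. Babich, N. Ya. Kirpichnikova, *A new approach to the problem of the Rayleigh wave propagation along the boundary of a non-homogeneous elastic body*, Wave Motion 40 (2004), 209–223.
- **[BL]** D. M. Barnett, J. Lothe, *Free surface (Rayleigh) waves in anisotropic elastic half-spaces: the surface impedance method*, Proc. Roy. Soc. London A 402 (1985).
- **[CZ]** C. Castro, E. Zuazua, *Concentration and lack of observability of waves in highly heterogeneous media*, Arch. Ration. Mech. Anal. 164 (2002).
- **[H11]** S. Hansen, *Rayleigh-type surface quasimodes in general linear elasticity*, Anal. PDE 4 (2011); arXiv:1008.2930.
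- **[H14]** S. Hansen, *Subsonic free surface waves in linear elasticity*, SIAM J. Math. Anal. 46 (2014); arXiv:1302.4860.
- **[HINZ]** M. de Hoop, A. Iantchenko, G. Nakamura, J. Zhai, *Semiclassical analysis of elastic surface waves*, arXiv:1709.06521.
- **[L]** P. D. Lax, *Asymptotic solutions of oscillatory initial value problems*, Duke Math. J. 24 (1957).
- **[N]** G. Nakamura, *Existence and propagation of Rayleigh waves and pulses*, in Modern Theory of Anisotropic Elasticity and Applications, SIAM, 1991, 215–231.
- **[PST]** G. Panati, H. Spohn, S. Teufel, *Space-adiabatic perturbation theory*, arXiv:math-ph/0201055.
- **[Ta]** M. E. Taylor, *Rayleigh waves in linear elasticity as a propagation of singularities phenomenon*, in Partial Differential Equations and Geometry, Dekker, 1979.
- **[Te]** S. Teufel, *Effective N-body dynamics for the massless Nelson model and adiabatic decoupling without spectral gap*, arXiv:math-ph/0203046.
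- **[Z]** Y. Zhang, *Rayleigh and Stoneley waves in linear elasticity*, arXiv:2007.14563.
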